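# Arms of a Melting Ising Corner in Three and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a corner of the minority phase melts in the $d$-dimensional Ising ferromagnet under zero-temperature single-spin-flip dynamics. The melted region sends an arm along each edge of the corner. In three dimensions we prove that the arms have a Gaussian profile and that the leading edge is at distance $2\sqrt{t\ln t}$. In any dimension this distance is asymptotically at least $\sqrt{2(d-1)t\ln t}$. For the corner of a slender rod we determine the whole limiting shape, in every dimension, in terms of a random Young tableau. In three dimensions this shape is explicit.

## I. INTRODUCTION

At zero temperature, a domain wall moves only through spin flips that do not raise the energy. A wall along a lattice plane has no such flips, and the simplest unbounded wall that does move is the boundary of a corner. Krapivsky, Redner and Tailleur [1] studied this geometry on the square lattice. They derived two candidate shapes, one from curvature-driven flow and one from uniformly weighted partitions. The first has Gaussian tails and a leading edge at distance of order $\sqrt{t\ln t}$. The second has exponential tails and gives $\sqrt t\ln t$. They also proposed the same problem for the octant of the cubic lattice.

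The planar problem has since been solved through the symmetric exclusion process. This gives the limiting shape [2–4], the fluctuations of the melted area [5], and the leading edge $\sqrt{2t\ln t}$ with its Gumbel fluctuations [6,7].

In three dimensions, a cube of side $L$ melts in time $L^2$ up to powers of $\ln L$ [8], and the corresponding upper bound holds for $d\ge4$ [9]. Related mixing times are known up to subpolynomial factors [10]. An explicit evolution equation has been proved for a modified dynamics that flips whole rows of spins [11,12], and another has been conjectured for melting in a field [13]. We know of no explicit result on the interface shape for zero-field single-flip dynamics in $d\ge3$. This paper gives such results where the interface is steep.

Initially the spins in $\mathbb N^d$, with $\mathbb N=\{1,2,\dots\}$, are minus and all others are plus. Only energy-conserving flips then occur, and we give them rate one. Put $D=d-1$, and let $h_x(t)$ be the number of melted cells in the column over $x\in\mathbb N^D$. The heights start at zero. Each jumps by $\pm1$ at rate one, subject to $h_x\ge h_{x+e_i}\ge0$. The cross-section of the vertical arm at height $Z$ is
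$$A_t(Z)=\#\{x:h_x(t)\ge Z\}.$$
We prove three statements as $t\to\infty$.

**(A) Arms of the octant.** Let $d=3$, and let $j=j(t)\ge1$ satisfy $\ln(t/j^2)/\ln\ln t\to\infty$. Then, in probability,
$$\frac{h_{jj}(t)}{\sqrt{4t\ln(t/j^2)}}\to1. \tag{1}$$
In particular, the leading edge is $h_{11}\simeq2\sqrt{t\ln t}$.

**(B) Cross-sections.** Let $d\ge2$, fix $\epsilon>0$, and let $Z=Z(t)\ge\sqrt t$. With probability tending to one,
$$A_t(Z)\ge F\equiv t^{D/2}(\ln t)^{-15D}\,e^{-(1+\epsilon)Z^2/4t},\quad\text{provided }F\ge\ln^2t. \tag{2}$$
Hence the leading edge is at least $(1-o(1))\sqrt{2(d-1)t\ln t}$. For $d=3$ we also have, with probability tending to one,
$$A_t(Z)\le t\,(\ln t)^4\,e^{-Z^2/4t}. \tag{3}$$

**(C) Slender rod.** Let $d\ge2$. Allow only the $N=n^D$ columns over $B=\{1,\dots,n\}^D$ to melt, where $\ln^2t\le n\le\sqrt t/\ln^{14}t$. Let $\mathcal R$ be an independent uniform standard tableau on $B$, that is, a uniformly chosen bijection $B\to\{1,\dots,N\}$ that increases in each coordinate. Then, in probability,
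$$\frac1N\sum_{x\in B}\Big|\operatorname{erfc}\frac{h_x(t)}{2\sqrt t}-\frac{\mathcal R_x}N\Big|\to0. \tag{4}$$
For $d=3$ and $x/n\to(X,Y)\in(0,1)^2$, we have in probability
$$\frac{h_x(t)}{\sqrt t}\to2\operatorname{erfc}^{-1}S(X,Y), \tag{5}$$
where $S$ is the explicit surface given in Eq. (8).

Section II explains these formulas heuristically. Section III proves (C), and Sec. IV deduces (A) and (B). Two technical steps are in the Appendices.

## II. COARSE-GRAINED DESCRIPTION

This section is motivation and is not used in the proofs.

Far along an arm, neighboring heights differ by many lattice spacings. We may then try to replace them by Brownian particles that reflect off their neighbors. The allowed heights form a cone. For $N$ particles started at its vertex, the density is proportional to $\exp(-\sum_xh_x^2/4t)$ on the cone, since this function solves the diffusion equation with reflecting walls.

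This density is symmetric in the heights. The sorted heights are therefore those of $N$ independent particles, and their order is a uniform tableau. This gives (4), and taking $N\sim t^{D/2}$ suggests (1) and (2).

The lattice obstructs this argument. When two columns are level, each loses one move, and the two resulting drifts cancel. But if $h_x=h_{x+e_1}=h_{x+e_2}$, the three columns have one upward move and two downward moves. For a typical height step $K$, such contacts produce drifts of order $K^{-2}$ per column, while the velocity we seek is of order $t^{-1/2}$. We need to work with $K$ equal to a power of $\ln t$, so these drifts must cancel beyond every fixed order in $1/K$. Lemma 2 establishes this cancellation.

## III. MICROSCOPIC DESCRIPTION

### A. Basic Characteristics

Give each cell two rate-one Poisson clocks, one for melting and one for refreezing. Common clocks preserve inclusion between melted sets, and holding some cells unmelted can only shrink the melted set. For the process started from the empty set, with or without such a restriction, two facts follow.

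(i) The heights increase stochastically with time.

(ii) The probability $p_t(I)$ of the melted set $I$ is nonincreasing in $I$. Indeed, the rates are symmetric, so $p_t(I)$ is also the probability of being empty at time $t$ when starting from $I$. The same monotonicity underlies the censoring inequality [15].

Let $L\to\infty$ and $\Lambda=\ln L$. A quantity is *negligible* if it decays faster than every power of $L$. An event holds *with overwhelming probability* (w.o.p.) if its complement is negligible. Unspecified positive constants are denoted by $c$ and $C$.

A violation of a fixed bound can end only through a jump. If the jump rate is at most $q$, the probability of a violation during an interval of length $T$ is thus at most $1+qT$ times the largest one-time probability. By (i), a lower bound on the heights that holds w.o.p. at one time then holds w.o.p. at all later times up to $O(L^2)$. An upper bound at a time $O(L^2)$ likewise extends to all earlier times.

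In this section $h$ is the rod process over a box $B=\prod_i\{1,\dots,n_i\}$ with $N$ sites, observed at times of order $\ell^2$. A sequence of pairs $(B,\ell)$, indexed by $L$, is *admissible* if
$$N\ge\Lambda^2,\qquad \Lambda^{13}\max_in_i=o(\ell),\qquad \ell=O(L).$$
An estimate valid for every admissible sequence is uniform over any family that meets these conditions uniformly.

For fixed $0<\theta<1$, let $s$ be the vector with components $\lfloor\theta n_i\rfloor$. An inequality involving shifted sites is asserted for all $x$ for which the sites in it lie in $B$. We write $|x|=\sum_ix_i$.

### B. Relation to Young Tableaux

Let $(\zeta_x)_{x\in B}$ be independent standard Gaussians conditioned to be nonincreasing in each coordinate. Their sorted values are those of an unconditioned sample, and their ranks form a uniform tableau $\mathcal R$. Put $\bar\zeta_x=\langle\zeta_x\rangle$, and let $r_x$ be the probability that a standard Gaussian exceeds $\bar\zeta_x$. The function $r$ is deterministic and nondecreasing.

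Let $b_x^-$ and $b_x^+$ be the averages of $\bar\zeta$ over the blocks $[x-s,x]$ and $[x,x+s]$. Each block has at least $\theta^DN$ sites, and $\sum_x\bar\zeta_x^2\le N$. Therefore
$$|b_x^\pm|\le\theta^{-D/2},\qquad b_x^-\le\bar\zeta_{x-s},\qquad b_x^+\ge\bar\zeta_{x+s}.$$

For a standard Gaussian vector conditioned on a convex set, the Brascamp–Lieb inequality [16] bounds the variance of each unit linear functional by one, under every linear tilt. Such a functional therefore deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2}$. Since $\zeta_x$ lies between its own averages over the two blocks, for each $\gamma>0$ we get
$$b_x^+-\gamma\le\zeta_x\le b_x^-+\gamma \tag{6}$$
for all $x$, except with probability $4Ne^{-cN}$. The Glivenko–Cantelli theorem then gives, with probability tending to one,
$$r_{x-s}-\gamma\le\mathcal R_x/N\le r_{x+s}+\gamma. \tag{7}$$

For an $n\times n$ square, Pittel and Romik [14, Theorem 1] proved that $\max_x|\mathcal R_x/N-S(x/n)|\to0$ in probability. For $X+Y\le1$, the continuous function $S$ solves
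$$\frac\pi2(X+Y)=(X-Y)\arctan\frac{(1-2S)(X-Y)}{V}+\arctan\frac V{1-2S}, \tag{8}$$
where $V=\sqrt{4S(1-S)-(X-Y)^2}$. Elsewhere $S(X,Y)=1-S(1-X,1-Y)$. On the diagonal, $S(X,X)=\sin^2(\pi X/2)$. They also used the separation into values and ranks for static plane partitions with distinct entries.

We now construct trial interfaces. Put
$$m=\lceil\Lambda^2\rceil,\qquad\sigma=\Lambda^9,\qquad R=\Lambda^{10},\qquad K=\lceil\Lambda^{13}\rceil.$$
Fix $H>0$ and $\kappa\ge H/2$. Let $U$ be the convex function that equals $y^2/4$ on $[0,H]$ and has slope $-\kappa$ for $y<0$. For $y>H$ its slope is $\kappa$ in the *lower* case and $H/2$ in the *upper* case.

Let $g(z)=e^{-U(z/\ell)}$ and $\psi=g*k_\sigma$, where $k_\sigma$ is the centered Gaussian density of variance $\sigma^2$. Then $\psi$ is log-concave, $\ln\psi$ has Lipschitz constant $\kappa/\ell$, and $\psi/g\to1$ uniformly.

Let $\Omega$ be the set of nonincreasing functions $\eta:B\to\mathbb Z$. For real $a$, define a probability measure on $\Omega$ by
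$$\mu_a(\eta)=\mathcal Z_a^{-1}\prod_x\psi(\eta_x+K|x|-a).$$
The tilt $K|x|$ is $o(\ell)$. Its purpose is to keep neighboring heights apart.

Let $T_\kappa$ be the increasing map that takes a standard Gaussian to the density proportional to $e^{-U}$. As $\kappa\to\infty$, it converges locally uniformly to a continuous map $T$. Put $q_x=T(\bar\zeta_x)$. Then $q$ is nonincreasing, with values in $[0,H]$ in the lower case and in $[0,\infty)$ in the upper case. In both cases, uniformly in $B$ and $x$,
$$\operatorname{erfc}(q_x/2)-r_x\to0\quad\text{as }H\to\infty. \tag{9}$$

**Lemma 1.** Given $H,\theta,\gamma$, for sufficiently large fixed $\kappa$ the following holds w.o.p. under $\mu_a$, uniformly in $a$:
$$q_{x+s}-\gamma\le(\eta_x-a)/\ell\le q_{x-s}+\gamma. \tag{10}$$

*Proof.* The field $\phi_x=\ell T_\kappa(\zeta_x)$ has density proportional to $\prod_xg(\phi_x)$ on real nonincreasing functions. Use (6) with a smaller tolerance, together with the bound on $|b^\pm_x|$. For large $\kappa$, the field $\phi/\ell$ then satisfies the bounds in (10) with $\gamma/2$, except with probability $4Ne^{-cN}$.

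To each $\eta\in\Omega$ associate the unit cube $\phi_x=\eta_x-|x|-a+\omega_x$, with $\omega\in[0,1)^B$. These cubes are disjoint and consist of nonincreasing functions. Conversely, $\lfloor\phi+a\rfloor\in\Omega$ for every nonincreasing $\phi$. Under both correspondences, the arguments of $\psi$ and $g$ differ by $o(\ell)$ at each site, so the product weights differ by a factor $e^{o(N)}$.

The first correspondence bounds the weight of the failure event from above, and the second bounds $\mathcal Z_a$ from below. The failure probability is thus at most $4Ne^{-cN+o(N)}$, which is negligible. ∎

### C. Sliding a Trial Interface

Write $1_x$ and $1_{\mathcal C}$ for indicator functions. A *flow* assigns a number $J(\eta,x)$ to each move $\eta\to\eta+1_x$ within $\Omega$, and zero to forbidden moves.

**Lemma 2.** There are flows $J_a^-$ and $J_a^+$ such that
$$0\le J_a^-(\eta,x)\le(1+o(1))\mu_a(\eta),$$
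$$(1-o(1))\mu_a(\eta)\le J_a^+(\eta,x)\le Cm^2\mu_a(\eta)$$
on every allowed move. For each of them,
$$\sum_\eta\Big|\partial_a\mu_a(\eta)-\sum_x\big[J_a(\eta-1_x,x)-J_a(\eta,x)\big]\Big| \tag{11}$$
is negligible. All bounds are uniform in $a$.

*Proof.* We construct $J^-$ here and $J^+$ in Appendix B. The tools are Gaussian smoothing and Poisson summation, which are familiar from equilibrium height models [17].

Write $\mu_a(\eta)=\int\rho(\eta,\phi)\,d\phi$, where
$$\rho=\mathcal Z_a^{-1}\prod_xg(\phi_x+K|x|)\,k_\sigma(\xi_x),\qquad\xi_x=\eta_x-\phi_x-a.$$
Then
$$\partial_a\mu_a=\int\rho\sum_x\frac{\xi_x}{\sigma^2}\,d\phi-\mu_a\,\partial_a\ln\mathcal Z_a. \tag{12}$$
Given $\eta$, the $\xi_x$ are independent, with densities at most $Ck_\sigma(\xi)e^{\kappa|\xi|/\ell}$. Hence $\max_x|\xi_x|\le R/4$ w.o.p.

Join $x$ to $x+e_i$ if $\phi_x-\phi_{x+e_i}\le4R$, and call the connected components *clusters*. Call $(\eta,\phi)$ *regular* if $\max_x|\xi_x|\le R$ and all clusters have fewer than $m$ sites.

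The *gap* on an edge is $\eta_x-\eta_{x+e_i}$. When $\max_x|\xi_x|\le R$, joined edges have gap at most $6R$, and all other edges have gap greater than $2R$. Appendix A shows that w.o.p. no $m$ sites are connected by edges of gap at most $6R$. Thus $(\eta,\phi)$ is regular w.o.p.

For a cluster $\mathcal C$ of size $k$, let $y$ be the mean of $\xi$ over $\mathcal C$, and put $w(y)=e^{-ky^2/2\sigma^2}$. Along the line $\eta+j1_{\mathcal C}$, with $j\in\mathbb Z$, the weight $\rho$ is proportional to $w(y+j)$. Define
$$W(y)=\begin{cases}-\sum_{j\ge1}w'(y+j),&y\ge0,\\[2pt] \sum_{j\le0}w'(y+j),&y<0.\end{cases}$$
Then
$$W(y-1)-W(y)=-w'(y)+1_{\{0\le y<1\}}\sum_{j\in\mathbb Z}w'(y+j). \tag{13}$$
By Poisson summation, the last sum is $O(\sigma e^{-2\pi^2\sigma^2/m})$. This is negligible relative to $w(y)$ for $0\le y<1$.

Since $|w'|$ is unimodal on each half-line, comparing sums with integrals gives, for $|y|\le R$,
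$$|W(y)-w(y)|\le\sup_{|y'|\ge|y|}|w'(y')|\le\Big(\frac{mR}{\sigma^2}+\frac{\sqrt m}\sigma\Big)w(y)=o(1)\,w(y).$$

For every regular pair and every cluster, send the amount $\rho\,W(y)/w(y)$ from $\eta$ to $\eta+1_{\mathcal C}$, raising the sites of $\mathcal C$ in lexicographic order. This path stays in $\Omega$, because each site is raised after its predecessors in $\mathcal C$, and gaps between clusters exceed $2R$. Define $J^-$ by integrating over $\phi$.

For fixed $\phi$, a given move lies on at most one such path: its site determines the cluster and the sites already raised. Along a path, $\rho$ changes by a factor $e^{O(mR/\sigma^2)}=1+o(1)$. This proves the bound on $J^-$.

If $(\eta,\phi)$ is regular and $\max_x|\xi_x|\le R-1$, then $(\eta-1_{\mathcal C},\phi)$ is regular too. By (13), the net gain at $\eta$ due to $\mathcal C$ is
$$\rho\,\frac{W(y-1)-W(y)}{w(y)}=\rho\sum_{x\in\mathcal C}\frac{\xi_x}{\sigma^2},$$
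up to a negligible multiple of $\rho$. Summing over clusters gives the integrand in (12).

For the remaining pairs, the gain differs from that integrand by at most $\rho(CN+\sum_x|\xi_x|/\sigma^2)$. The total contribution of these pairs is negligible by Cauchy–Schwarz. Finally, the gains sum to zero over $\eta$, as does (12). Hence $\partial_a\ln\mathcal Z_a$ is negligible, and so is (11). ∎

Now let $a$ increase at speed $v/\ell$, with $v>0$ fixed. A *barrier* is the Markov process on $\Omega$ that starts with law $\mu_a$, makes each allowed upward move at rate one, and moves from $\eta+1_x$ to $\eta$ at rate
$$\lambda=\frac{\mu_a(\eta)-(v/\ell)J_a(\eta,x)}{\mu_a(\eta+1_x)}\in[0,2].$$
The lower barrier uses the lower potential and $J^-$. The upper barrier uses the upper potential and $J^+$.

Under the law $\mu_a$, the probability current of this process is $(v/\ell)J_a$. By (11) and Duhamel's formula, its law stays within negligible total variation distance of $\mu_{a(t)}$ for times $O(\ell^2)$. Therefore (10) holds w.o.p. throughout such an interval. The moving thresholds are handled by splitting time into unit intervals and reducing $\gamma$.

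Because $\psi$ is log-concave and $\psi/g\to1$, the slope of $-\ell\ln\psi(z)$ converges to that of $U$. For fixed $y$ and large $L$, Lemma 2 thus gives two properties.

- **Lower barrier.** If $2v<y\le H$, then $\lambda\ge1$ for columns at height at least $a+y\ell+1$.
- **Upper barrier.** If $2v>y\ge0$, then $\lambda\le1$ for columns at height at most $a+y\ell$. If $2v>H$, then $\lambda\le1$ for all columns.

To compare a barrier with the rod, pair $h_x$ with $\eta_{x+2s}$ in the lower case and with $\eta_{x-2s}$ in the upper case, whenever both sites lie in $B$. Paired columns attempt upward moves together. They attempt downward moves together at rate $\min(1,\lambda)$, and separately at the remaining rates.

Suppose that the lower barrier is nowhere above its partners, and consider a tie. All predecessors of the rod column are paired, and so are all successors of the barrier column. If the barrier column can rise, the rod column therefore can too. If the rod column can fall, the barrier column can too. So the order can be lost only at a tie with $\lambda<1$.

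By the same reasoning, the upper barrier can be overtaken only at a tie with $\lambda>1$ or at a tie at height zero.

### D. Limiting Shape

Comparison with moving equilibrium surfaces is the strategy of Refs. [8,10]. Lemma 2 allows us to carry it out without losing a constant factor in the velocity.

In the statements below, "holds" means that the bound holds w.o.p. for all $\theta,\gamma>0$ and all admissible sequences. A bound with shift $3s$ suffices, since $\theta$ can be replaced by $\theta/3$.

**Lower bound.** Take $q$ from the lower case, and let $\mathsf L(\epsilon,z)$ be the bound
$$h_x(\ell^2)\ge\ell\,[\min(q_{x+s},z)-\epsilon-\gamma].$$
It is trivial for $z\le\epsilon$. Suppose that $\mathsf L(\epsilon,H)$ and $\mathsf L(\epsilon-\delta,z)$ hold, with $0<\delta\le\epsilon/4$ and $\epsilon/2\le z<H$. We claim that $\mathsf L(\epsilon-\delta',z+\epsilon/2)$ holds for some $\delta'\in(0,\delta]$.

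Put $2v=z-\epsilon/8$. Start a lower barrier at time $\ell^2$ with $a=-\ell(\epsilon+3\gamma)$. Run it until time $\ell'^2=\ell^2(1+\delta/v)$, so that $a$ increases by $\delta\ell$. By (10) and $\mathsf L(\epsilon,H)$, it starts below the rod.

A barrier column with $\lambda<1$ is below $a+z\ell+1$. Together with (10), this gives
$$\eta_{x+2s}\le\ell\,[\min(q_{x+s},z)-\epsilon+\delta-2\gamma].$$
This is strictly less than $h_x$, by $\mathsf L(\epsilon-\delta,z)$ extended to later times. The order is therefore never lost, and (10) gives
$$h_x(\ell'^2)\ge\ell\,(q_{x+3s}-\epsilon+\delta-4\gamma).$$

Let $u=\min(q_{x+3s},z+\epsilon/2)-\epsilon+\delta$, so that $u\le z-\epsilon/4$. Since $1-\delta/2v\le\ell/\ell'\le1$,
$$\ell u\ge\ell'\Big(u-\delta\,\frac{z-\epsilon/4}{z-\epsilon/8}\Big).$$
Every admissible sequence arises as some $(B,\ell')$. The claim follows with $\delta'=\delta\epsilon/(8z-\epsilon)$.

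The set of $\epsilon\in[0,H]$ for which $\mathsf L(\epsilon,H)$ holds is closed, because $\gamma$ is arbitrary, and it contains $H$. Suppose its minimum $\epsilon$ were positive. Starting from the trivial bound $\mathsf L(3\epsilon/4,\epsilon/2)$, finitely many applications of the claim would give $\mathsf L(\epsilon',H)$ with $\epsilon'<\epsilon$. Hence $\mathsf L(0,H)$ holds.

**Upper bound.** Take $q$ from the upper case, and let $\mathsf U(\epsilon,z,\delta)$ be the bound
$$h_x(\ell^2)\le\ell\,\big[(1-\delta)(\max(q_{x-s},z)+\epsilon)+\gamma\big].$$
An upper barrier started at time zero with $a=2\gamma\ell$ and $v=H$ is positive at all paired sites and has $\lambda\le1$. This proves $\mathsf U(H,0,0)$.

Suppose that $\mathsf U(\epsilon,0,0)$ holds with $\epsilon>0$. Suppose also that either $z=H$, or $0<z<H$ and $\mathsf U(\epsilon,z,\delta_0)$ holds for some $\delta_0>0$. Put $2v=z+\epsilon/4$. Start an upper barrier at time $\ell^2$ with $a=\ell(\epsilon+2\gamma)$, and run it until $\ell'^2=\ell^2(1+\delta/v)$, with $\delta$ small. It starts above the rod and stays positive at paired sites.

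If $z=H$, then $\lambda\le1$ everywhere. Otherwise, a column with $\lambda>1$ satisfies
$$\eta_{x-2s}\ge\ell\,[\max(q_{x-s},z)+\epsilon+\gamma].$$
Choose $\delta$ so that $\ell'(1-\delta_0)\le\ell$ and $\ell'<2\ell$. Apply $\mathsf U(\epsilon,z,\delta_0)$ at time $\ell'^2$ with tolerance $\gamma/2$, and extend it to earlier times. It shows that $h_x$ is strictly lower than such a column. The order is preserved, so
$$h_x(\ell'^2)\le\ell\,(q_{x-3s}+\epsilon+\delta+3\gamma).$$

Put $z'=\max(z-\epsilon/2,0)$ and $u=\max(q_{x-3s},z')+\epsilon$, so that $u\ge z+\epsilon/2$. We have $\ell'/\ell=1+\delta/(z+\epsilon/4)+O(\delta^2)$. For small $\delta$, it follows that $\ell(u+\delta)\le(1-\delta')\ell'u$, with $\delta'>0$ independent of $u$, $\theta$ and $\gamma$. Thus $\mathsf U(\epsilon,z',\delta')$ holds.

Starting from $z=H$, finitely many steps reach $z'=0$ and give $\mathsf U((1-\delta')\epsilon,0,0)$. The closedness argument used above now shows that $\mathsf U(0,0,0)$ holds.

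**Proof of (C).** Combine both bounds with (9), taking $H$ large. For every admissible sequence and all $\theta,\gamma>0$, w.o.p.,
$$r_{x-s}-\gamma\le\operatorname{erfc}\frac{h_x(\ell^2)}{2\ell}\le r_{x+s}+\gamma. \tag{14}$$
These are the same bounds that $\mathcal R_x/N$ obeys in (7). By telescoping, $\sum_x(r_{x+s}-r_{x-s})\le2D\theta N$, and at most $2D\theta N$ sites are omitted from this sum. Taking $L=\ell=\sqrt t$ and then $\theta,\gamma\to0$ proves (4).

For a square, (7) and the Pittel–Romik theorem show that $r_x-S(x/n)\to0$ away from the boundary. Equation (14) then gives (5).

## IV. THE INFINITE CORNER

### A. Lower Bound in Any Dimension

We cover an arm by a sequence of ever thinner rods. Fix $\epsilon>0$. We first show that there is a constant $z$ with the following property. Every admissible $B$ contains a deterministic box $B'$, with the same corner, such that
$$|B'|\ge e^{-(1+\epsilon)z^2/4}|B|,\qquad h_x(\ell^2)\ge z\ell\ \text{ on }B'\ \text{ w.o.p.} \tag{15}$$

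Put $\beta=\operatorname{erfc}(z/2)$ and $E=\{x\in B:x+s\in B,\ r_{x+s}\le\beta/2\}$. By (14), $h_x(\ell^2)\ge z\ell$ on $E$ w.o.p. By (7), $|E|\ge\beta N/4$ for small $\theta$ and large $L$.

The set $E$ is closed under decreasing coordinates. It therefore contains a corner box of volume $V=\max_{x\in E}\prod_ix_i$. For $0<\alpha<1$,
$$\frac{\beta N}4\le\sum_{x\in B}\Big(\frac V{\prod_ix_i}\Big)^{1-\alpha}\le\alpha^{-D}V^{1-\alpha}N^\alpha.$$
Taking $\alpha$ small and then $z$ large proves (15).

If $d=3$ and $B$ is a square of side $n$, we can take $B'$ to be a square too. Choose its side to be $\lfloor Xn\rfloor$, where $\sin^2(\pi X/2)=\beta/2$. The height bound follows from (14) and the value of $S$ on the diagonal. The volume bound holds for large $z$ because $X^2\ge2\beta/\pi^2$.

Now let $Z$ be as in (2), so that $Z^2\le2Dt\ln t$. Put
$$L=\sqrt t,\qquad k=\lceil Z^2/(z^2t)\rceil,\qquad\ell=\sqrt{t/k}.$$
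Let $B_0$ be the cube of side $\lfloor L/\Lambda^{14}\rfloor$, and let $B_{j+1}=B_j'$. We have $k=O(\Lambda)$ and $|B_j|\ge F\ge\Lambda^2$ for $j\le k$. All pairs $(B_j,\ell)$ are thus uniformly admissible.

Suppose that the heights of the infinite corner are at least $j\lceil z\ell\rceil$ on $B_j$ throughout $[j\ell^2,t]$. At time $j\ell^2$, start a fresh rod over $B_j$ with its floor at this level, using the same clocks. It remains below the true interface as long as the assumed bound holds.

By (15), extended to later times, the true heights are then at least $(j+1)\lceil z\ell\rceil$ on $B_{j+1}$ throughout $[(j+1)\ell^2,t]$, apart from an event of negligible probability. These failure probabilities add over the $k$ stages. Since $kz\ell\ge Z$, we obtain w.o.p.
$$h_x(t)\ge Z\ \text{ on }B_k,\qquad|B_k|\ge F. \tag{16}$$
This proves (2). The bound on the leading edge follows by taking $Z=(1-\epsilon)\sqrt{2Dt\ln t}$.

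### B. Upper Bound in Three Dimensions

For the row-flipping dynamics, a sum of heights obeys the heat equation exactly [11]; this fact was applied to Ising droplets in [8]. Property (ii) turns it into an inequality for single flips.

Label the cells by $(i,j,z)$, and first allow only the layers $i\le M$ to melt. Each layer is a Young diagram. If $\nu(u)$ is its number of cells with $z-j=u$, then the profile $|u|+2\nu(u)$ has increments $\pm1$. Hence
$$\nabla^2\nu(u)+\delta_{u,0}=1_{\{\text{addable cell on diagonal }u\}}-1_{\{\text{removable cell on diagonal }u\}}, \tag{17}$$
where $\nabla^2$ is the lattice Laplacian. Here "addable" and "removable" refer to that layer alone. Let $\Phi(u,t)$ be the mean of $\nu(u)$ summed over layers.

Fix $(j,z)$ and the states of all cells outside the row $\{(i,j,z):i\le M\}$. The layers in which $(j,z)$ is addable or removable form an interval, of length $b$ say. The row has $b+1$ possible states, according to the number $k$ of melted cells in this interval. By (ii), their probabilities satisfy $p_0\ge\dots\ge p_b$.

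These states contribute $p_0-p_b$ to $\partial_t\Phi$. To the mean of the right side of (17), summed over layers, they contribute
$$\sum_{k=0}^b(b-2k)p_k=\sum_{k<b/2}(b-2k)(p_k-p_{b-k})\ge p_0-p_b.$$
Consequently,
$$\partial_t\Phi\le\nabla^2\Phi+M\delta_{u,0}.$$

Let $\pi_t$ be the kernel of a walk that steps in each direction at rate one. The maximum principle gives, for $t\ge1$ and $0\le u\le t^{3/4}$,
$$\Phi(u,t)\le M\int_0^t\pi_{t'}(u)\,dt'\le CM\sqrt t\,e^{-u^2/4t}. \tag{18}$$
For the last inequality, tilt the walk by $\alpha=u/2t$. This extracts the factor $e^{-\alpha u+2t'(\cosh\alpha-1)}\le Ce^{-u^2/4t}$, and the tilted walk has point probabilities at most $C/\sqrt{t'}$.

Take $M=\lceil\sqrt t\ln t\rceil$. By (18), w.o.p. the cell $(1,1,M)$ does not melt before time $t$. The same is true when melting is restricted further to the cube $\{1,\dots,M\}^3$. By the symmetry of that process, $(M,1,1)$ and $(1,M,1)$ also stay unmelted. On this event neither restriction has any effect, so both processes coincide with the octant process.

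Put $j_0=\lceil\sqrt t/\ln t\rceil$, and let $\sqrt t\le Z\le M$ be an integer. Every column with $j\le j_0$ and $h_{ij}\ge Z$ contains a melted cell on the diagonal $u=Z-j_0$. By monotonicity in $j$, these columns make up at least a fraction $1/\lceil M/j_0\rceil$ of $A_t(Z)$. Since $Zj_0=O(t)$, the mean of $A_t(Z)$ on the above event is at most
$$\lceil M/j_0\rceil\,\Phi(Z-j_0,t)\le Ct(\ln t)^3e^{-Z^2/4t}.$$
For $Z>M$ the cross-section vanishes on that event. Markov's inequality proves (3).

**Proof of (A).** Let $Z_\pm=(1\pm\epsilon)\sqrt{4t\ln(t/j^2)}$. If $h_{jj}\ge Z_+$, then $A_t(Z_+)\ge j^2$. The right side of (3) at $Z_+$ is eventually smaller than $j^2$, so this event has vanishing probability.

At $Z_-$ we have $F\ge j^2(t/j^2)^\epsilon(\ln t)^{-30}\ge j^2\ln^2t$ for large $t$. The box in (16) can be taken square, so it contains $(j,j)$. Thus $h_{jj}\ge Z_-$ w.o.p., which proves (1).

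## V. DISCUSSION

In units of $\sqrt t$, the width of an arm of the octant along its diagonal decays with height $Z$ as $\exp[-(1+o(1))Z^2/8]$, in the range covered by (1). Uniformly weighted plane partitions, which Ref. [1] suggested as a guide to this problem, have exponentially decaying arms [18]. The dynamical and equilibrium shapes therefore differ in three dimensions, as they do in two.

We have not determined the central part of the infinite interface, where the slopes are of order one. For $d\ge4$, our result on the infinite corner is only a lower bound. The value $\sqrt{2(d-1)t\ln t}$ is sharp for $d=2$ by [6] and for $d=3$ by (1), and we conjecture that it is sharp in all dimensions. A proof must control thin films along the coordinate planes, where the interface is not steep. In three dimensions, Eq. (18) does this.

Section II also suggests that the leading edge has Gumbel fluctuations. It further suggests that the cross-section of a three-dimensional arm approaches the Plancherel limit shape. Both statements require more precision than (2) provides.

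## APPENDIX A: TIGHT CLUSTERS ARE RARE

We show that under $\mu=\mu_a$, w.o.p., no $m$ sites are connected by edges of gap at most $6R$.

First, every gap has mean at least $K$. The field $\eta'_x=\eta_{x+e_i}+K$ has the same product weights as $\eta$, but on the box $B-e_i$. Let $\mu^0$ be the measure with these weights on the intersection of the two boxes.

Summing out the extra face shows that the marginal of $\eta$ on the intersection has a nondecreasing density with respect to $\mu^0$, while that of $\eta'$ has a nonincreasing density. The measure $\mu^0$ is a product measure restricted to a sublattice, so the FKG inequality [19] makes increasing functions positively correlated. Hence $\langle\eta_x\rangle\ge\langle\eta'_x\rangle$, as claimed.

Next we use the discrete Prékopa–Leindler inequality of Klartag and Lehec, in the form of [20, Theorem 1.2]. If nonnegative functions on $\mathbb Z^N$ satisfy
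$$f_1(\eta)f_2(\eta')\le f_3\big(\lfloor\tfrac{\eta+\eta'}2\rfloor\big)\,f_4\big(\lceil\tfrac{\eta+\eta'}2\rceil\big)$$
for all $\eta,\eta'$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Rounded midpoints preserve $\Omega$, and $\psi$ is log-concave. Therefore
$$\mu(E)\mu(E')\le\mu(E'')^2 \tag{A1}$$
whenever $E''$ contains both rounded midpoints of every pair in $E\times E'$.

For a gap $G$, (A1) shows that $\mu(G\ge j)$ is log-concave in $j$; compare [21]. For positive integers $u$ and $k$, this gives $\mu(G\ge ku)\le\mu(G\ge u)^k$. Summing over $k$ yields $\langle G\rangle\le u/\mu(G<u)$, so
$$\mu(G<u)\le u/K. \tag{A2}$$

A connected set of $m$ sites contains $k\ge m/2$ sites $x_1,\dots,x_k$ of equal parity. Choose one edge at each of them, with gap $G_j$, and let $E=\{G_j\le6R\text{ for all }j\}$. Altogether there are at most $NC^m$ such choices.

Put $u=\lfloor K/(8Dm)\rfloor$. Let $E'$ be the event that all gaps adjacent to the $x_j$ are at least $2u$. By (A2), $\mu(E')\ge1/2$. Partition $E'$ into sets $E'_w$ according to the values $w_j=\lfloor G_j/R\rfloor$.

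The rounded midpoints of $E$ and $E'_w$ lie in the set $E''_w$ on which all gaps adjacent to the $x_j$ are at least $u$, and $|G_j-w_jR/2|\le5R$ for all $j$. Each configuration belongs to at most $C^k$ of the sets $E''_w$.

Given all other heights, the $\eta_{x_j}$ are independent. On $E''_w$, each is confined to $O(R)$ values, and each such value has room $u$ on either side. The weight $\psi$ is almost constant over this distance, so $\mu(E''_w)\le(CR/u)^k$. By (A1),
$$\tfrac12\mu(E)\le\sum_w\mu(E''_w)^2\le(C'R/u)^k.$$
Since $R/u=O(1/\Lambda)$, the union bound gives $N(C/\Lambda)^{m/2}$, which is negligible.

## APPENDIX B: A FLOW THAT USES EVERY MOVE

We obtain $J^+$ by adding closed loops to $J^-$. Loops do not change (11).

Fix $\phi$ with all clusters smaller than $m$, and fix a cluster $\mathcal C$. Call $\eta$ *blocked* if some edge with both ends in $\mathcal C$ has gap zero.

Suppose that $\eta$ is not blocked and $\max_x|\xi_x|\le R/2$. Lowering any lexicographic initial segment of $\mathcal C$ then gives a regular pair. Every upward move in $\mathcal C$ from $\eta$ therefore already carries $(1+o(1))\rho(\eta,\phi)$.

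To treat blocked configurations, let $\tau_y=\max_{x\in\mathcal C}|x|-|y|$ on $\mathcal C$, and $\tau=0$ elsewhere. Adding $\tau$ increases every gap inside $\mathcal C$ by one. We add it in at most $m$ sweeps, where the $k$th sweep raises the sites of $\{\tau\ge k\}$ in lexicographic order.

Put $Q=\lceil\Lambda^3\rceil$. Take a blocked $\eta$ with $\max_x|\xi_x|\le R/2$, a site $x\in\mathcal C$ that can be raised, and $1\le j\le Q$. Send the amount $\rho(\eta,\phi)/Q$ around the following loop:

1. Go from $\eta$ to $\eta+1_{\mathcal C}$, raising $x$ first and the other sites lexicographically.
2. Add $\tau$ a total of $j$ times.
3. Descend to $\eta+j\tau$ along the reversed lexicographic path.
4. Return to $\eta$ by reversing the route that adds $j\tau$ to $\eta$.

Heights change by at most $Qm+1=o(R)$, so the loop stays in $\Omega$. Along it, $\rho$ changes by a factor $e^{O(Qm^2R/\sigma^2)}=1+o(1)$.

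Leg 1, summed over $j$, supplies the required amount $\rho(\eta,\phi)$ on the move $(\eta,x)$. It adds at most $Cm\rho$ to any move.

For leg 3, a given move determines $\eta+j\tau$. The smallest gap of this configuration in $\mathcal C$ equals $j$, so the move also determines $j$ and $\eta$. Leg 3 thus removes at most $Cm\rho/Q=o(\rho)$ from any move.

Leg 4 for $\eta$ and leg 2 for $\eta-1_{\mathcal C}$ follow the same route in opposite directions. Their weights differ by a relative amount $O(mR/\sigma^2)$. A given move, together with its sweep number, again determines $\eta$. Summing over the sweep number, $x$ and $j$ leaves a net amount $O(m^3R/\sigma^2)\rho=o(\rho)$ on each move.

This cancellation fails only for starting points with $\max_x|\xi_x|>R/2-1$. Their total contribution is negligible, and it is at most $Cm^2\rho$ on any move.

After integrating over $\phi$, the resulting flow $J$ satisfies $J\le Cm^2\mu_a$. For a suitable $\epsilon_L\to0$, it also satisfies $J\ge(1-\epsilon_L)\mu_a$, up to deficits whose sum over all moves is negligible. The flow $J^+=\max\{J,(1-\epsilon_L)\mu_a\}$ on allowed moves therefore has all the properties stated in Lemma 2.
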